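\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\bmu{\boldsymbol \mu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[The Silverberg--Zarhin criterion]
{A short proof of the Silverberg--Zarhin criterion for
semistable reduction over extensions of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Silverberg and Zarhin for an
abelian variety to become semistable over a totally ramified extension
of small degree, with their sharp bounds on the isogeny. Necessity and
sufficiency are both deduced from one polynomial identity.
\end{abstract}

\maketitle

\section{Introduction}

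In this paper we simplify the proof of the main theorem of
\cite{degree}, which uses torsion points of order at most $4$ to decide
whether an abelian variety becomes semistable over a given ramified
extension.

Suppose $F$ is a field with a discrete valuation $v$ and inertia group
$\I$, $X$ is an abelian variety over $F$ with dual $X^\ast$, and $n>1$
is an integer prime to the residue characteristic. Write $X_n$ and
$X_n^\ast$ for the groups of $n$-torsion points over a separable closure
$F^s$. For a subgroup $S \subseteq X_n$, write
$S^{\perp_n} \subseteq X_n^\ast$ for its annihilator under the Weil
pairing $e_n : X_n \times X_n^\ast \to \bmu_n$. Put $R(n) = 4$, $3$, $2$
for $n = 2$, $3$, $4$, and $R(n)=1$ for larger $n$.

Silverberg and Zarhin proved that if $\I$ fixes $S$ and $S^{\perp_n}$
pointwise for some $S$, then $X$ is semistable over all totally ramified
extensions of degree $R(n)$ (Theorem 5.2 of \cite{degree}). Their main
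theorem (Theorem 5.5 of \cite{degree}) says that for $n = 2$, $3$, $4$
the condition becomes necessary as well if one allows an isogeny, whose
kernel can be taken to be killed by $8$, $9$, $4$, respectively. It also
covers extensions of degree $R(n)^{t+1}$. We prove both theorems in
full. See \cite{semistab} and \cite{banff} for the case $n \ge 5$, and
\cite{etale} for analogues in higher cohomology. The case $t=0$ of the
main theorem is restated in \cite{banff}, which refers to \cite{degree}
for the proof; we know of no other proof.

Our argument rests on the expression $\Delta(g) = g + g^{-1} - 2$. With
$R = R(n)$, the classical multiple-angle formulas give
$$\Delta(g^R) = n^R P_n(\theta), \qquad \theta = \Delta(g)/n,$$
where $P_n \in \Z[x]$ is monic of degree $R$. Let $g$ be an element of
inertia acting on a Tate module. If $\theta$ preserves a lattice, the
identity forces the eigenvalues of $g^R$ so close to $1$ that they equal
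$1$. If $(g^R-1)^2=0$, the identity says $P_n(\theta)=0$, so $\theta$
preserves a lattice, and this lattice gives the isogeny and the bound
$n^{R-1}$.

Thus the cyclotomic results quoted in \cite{degree} from \cite{serrelem}
are not needed. We also take $S$ to be the image of $g-1$, rather than a
group of invariants. This removes the counting argument (Lemma 4.5 of
\cite{degree}) and the auxiliary fields over which it is applied.
Tameness is proved once, directly on the Tate module, in place of Lemmas
4.6 and 4.7 of \cite{degree}. Finally, we do not use the integrality and
independence of $\ell$ of the characteristic polynomials of inertia, on
which the original proof of the first theorem depends.

Several ingredients are due to Silverberg and Zarhin. Our lattice is the
one in Lemma 4.8 of \cite{degree}; it is the smallest possible. They
construct it from $g\theta$, using three relations over $\Z[g]$ which
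are equivalent to $P_n(\theta)=0$. The idempotent in Lemma
\ref{lattice}c is theirs, as are one implication in each of Lemmas
\ref{pairing} and \ref{powers} (Lemmas 4.4 and 4.2 of \cite{degree}).
The estimate for roots of unity in Lemma \ref{lattice}a is the classical
argument of Minkowski and Serre, developed in \cite{serrelem}. All of
these are proved below.

The standard facts that we quote are listed in \S\ref{prelimsect}. See
\S\S\ref{lemsect}--\ref{mainsect} for the proofs of the two theorems.
In \S\S\ref{appsect}--\ref{exsect}, which those proofs do not use, we
show that $\theta$ also explains the improved bounds in low dimension
and the sharpness of $8$, $9$, and $4$.

\section{Notation and definitions}

Throughout, $X$ is an abelian variety over a field $F$, and $v$ is a
discrete valuation on $F$ of residue characteristic $p \ge 0$. When
$p=0$, every positive integer counts as prime to $p$ and pro-$p$ groups
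are trivial. Fix an extension $\bar v$ of $v$ to $F^s$, with inertia
group $\I$ and wild inertia group $\J$. For a finite extension
$L \subseteq F^s$ of $F$, let $\I_L = \I \cap \Gal(F^s/L)$.

For a prime $\ell \ne p$, let $\rho_\ell$ be the representation of $\I$
on the Tate module $T_\ell(X)$ and on
$V_\ell(X) = T_\ell(X) \otimes \Q_\ell$. A {\em lattice} in a
$\Q_\ell$-vector space is a finitely generated $\Z_\ell$-submodule which
spans it.

\begin{defn}
Reduction and ramification of a finite extension of $F$ in $F^s$ are
taken at the restriction of $\bar v$. In particular, $K$ is
{\em unramified above $v$} if $\I_K = \I$. A finite extension is
{\em totally ramified above $v$} if $v$ extends to it in only one way
and the extension of residue fields is purely inseparable. We say that
$\I$ acts {\em via a cyclic quotient of order $m$} if the action factors
through such a quotient, faithfully or not.
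\end{defn}

\begin{defn}
For an invertible element $g$ of a $\Q$-algebra, let
$$\Delta(g) = g + g^{-1} - 2 = g^{-1}(g-1)^2.$$
Define monic polynomials $P_n \in \Z[x]$ of degree $R(n)$ by
$$P_2 = x(x+1)^2(x+2), \quad P_3 = x(x+1)^2, \quad P_4 = x(x+1),
\quad P_n = x \ \ (n \ge 5).$$
\end{defn}

Note that $n^{R(n)} \ge 5$ for every $n>1$.

\section{Preliminaries}
\label{prelimsect}

\begin{thm}
\label{groth}
Suppose $\ell \ne p$ is a prime and $L \subseteq F^s$ is finite over $F$.
\begin{enumerate}
\item[(a)] If $\rho_\ell(\I_L)$ consists of unipotent operators, then
$X$ is semistable over $L$. If $X$ is semistable over $L$, then
$(\rho_\ell(\sigma)-1)^2 = 0$ for all $\sigma \in \I_L$.
\item[(b)] The eigenvalues of every element of $\rho_\ell(\I)$ are roots
of unity.
\item[(c)] If $X$ has potentially good reduction, then $\rho_\ell(\I)$
is finite.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Grothendieck's Galois criterion, and (b) follows from it and
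the semistable reduction theorem; see 3.5, 3.6, and 3.8 of \cite{SGA}.
For (c), see Theorem 2 of \cite{SerreTate}.
\end{proof}

Recall that $\J$ is a closed normal pro-$p$ subgroup of $\I$, and that
$\I/\J \cong \prod_{q \ne p} \Z_q$ (see Chapter II, \S9 of
\cite{Neukirch}). Fix $\tau \in \I$ whose image topologically generates
$\I/\J$.

\begin{lem}
\label{inertia}
Suppose $m$ is prime to $p$. Then $\I$ has a unique open subgroup
$\I(m)$ of index $m$. It is normal with cyclic quotient, and is
topologically generated by $\J$ and $\tau^m$. If $L/F$ has degree $m$
and is totally ramified above $v$, then $L/F$ is separable and
$\I_L = \I(m)$.
\end{lem}

\begin{proof}
An open subgroup of index prime to $p$ contains the normal pro-$p$
subgroup $\J$, so the assertions about $\I(m)$ can be read off from
$\I/\J$. Since $m$ is prime to $p$, the extension $L/F$ is separable,
with residue degree $1$ and ramification index $m$. Hence
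$[\I:\I_L] = m$ (see Chapter I, \S\S4 and 7 of \cite{Corps}).
\end{proof}

\begin{lem}
\label{isogeny}
Suppose $\ell \ne p$ is a prime and $U \supseteq T_\ell(X)$ is an
$\I$-stable lattice in $V_\ell(X)$. Then there is a separable isogeny
$X \to Y$, defined over a finite extension $K$ of $F$ unramified above
$v$, which has kernel $U/T_\ell(X)$ and carries $U$ onto $T_\ell(Y)$.
\end{lem}

\begin{proof}
Identify $V_\ell(X)/T_\ell(X)$ with the $\ell$-power torsion of
$X(F^s)$. The stabilizer in $\Gal(F^s/F)$ of the finite subgroup
$C = U/T_\ell(X)$ is open and contains $\I$. Let $K$ be its fixed field
and let $Y = X/C$ (see \S\S7 and 18 of \cite{Mumford}).
\end{proof}

\section{Lemmas}
\label{lemsect}

\begin{lem}
\label{identity}
Suppose $g$ is an invertible element of a $\Q$-algebra, $n>1$, and
$R = R(n)$. Then $\Delta(g^R) = n^R P_n(\Delta(g)/n)$.
\end{lem}

\begin{proof}
There is nothing to prove if $n \ge 5$. Let $\delta = \Delta(g)$.
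Squaring and cubing $g + g^{-1} = \delta+2$ gives
$$\Delta(g^2) = \delta(\delta+4), \qquad
\Delta(g^3) = \delta(\delta+3)^2,$$
and using the first formula twice gives
$\Delta(g^4) = \delta(\delta+2)^2(\delta+4)$. These are the cases
$n = 4$, $3$, and $2$.
\end{proof}

\begin{lem}
\label{lattice}
Suppose $n>1$ is a power of a prime $\ell$, $T$ is a lattice in a
$\Q_\ell$-vector space, and $g \in \Aut(T)$. Let $R = R(n)$,
$\theta = \Delta(g)/n$, and $T' = \sum_{i \ge 0} \theta^i T$.
\begin{enumerate}
\item[(a)] If $(g-1)^2T \subseteq nT$ and the eigenvalues of $g$ are
roots of unity, then $g^R$ is unipotent.
\item[(b)] If $(g^R-1)^2 = 0$, then $T'$ is a lattice,
$(g-1)^2T' \subseteq nT'$, and $n^{R-1}T' \subseteq T$.
\item[(c)] If $g^R = 1$ and $n \le 4$, then $\ell T' \subseteq T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Normalize the absolute value on $\bar\Q_\ell$ by $|\ell| = 1/\ell$.
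Let $\alpha$ be an eigenvalue of $g$, and let $\zeta = \alpha^R$. Since
$\theta$ preserves $T$, its eigenvalue $\Delta(\alpha)/n$ has absolute
value at most $1$. By Lemma \ref{identity},
$$|\zeta-1|^2 = |\Delta(\alpha^R)| \le n^{-R} < 1/4.$$
So every power of $\zeta$ lies at distance less than $1/2$ from $1$. If
$\zeta \ne 1$, some power $\xi$ of $\zeta$ has prime order $q$, and we
obtain the contradiction
$$1/q \le |q| = \prod_{i=1}^{q-1}|1-\xi^i| < 1/2^{q-1} \le 1/q.$$

(b) Here $\Delta(g^R) = 0$, so $P_n(\theta) = 0$ by Lemma
\ref{identity}. Therefore $T' = \sum_{i<R}\theta^iT$. This is a lattice,
and $n^{R-1}T' \subseteq T$ because $n\theta$ preserves $T$. Since $g$
and $\theta$ preserve $T'$, the operator $(g-1)^2 = ng\theta$ maps $T'$
into $nT'$.

(c) For $n = 2$, $3$, $4$, the operator $\mu = g(\theta+1)$ equals
$(1+g^2)/2$, $(1+g+g^2)/3$, $(1+g)/2$, respectively. In each case
$\mu^2 = \mu$ and $\ell\mu T \subseteq T$. Thus
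$\theta = g^{-1}\mu - 1$ preserves $T + \mu T$, and
$T' \subseteq T + \mu T \subseteq \ell^{-1}T$.
\end{proof}

\begin{lem}
\label{pairing}
Suppose $n$ is prime to $p$, $S$ is a subgroup of $X_n$, and
$\sigma \in \I$. Then $\sigma$ fixes $S$ and $S^{\perp_n}$ pointwise if
and only if $(\sigma-1)S = 0$ and $(\sigma-1)X_n \subseteq S$. In that
case $(\sigma-1)^2X_n = 0$.
\end{lem}

\begin{proof}
The Weil pairing is perfect and equivariant, and $\sigma$ is trivial on
$\bmu_n$. Hence $e_n((\sigma-1)x,y) = e_n(x,(\sigma^{-1}-1)y)$, so
$\sigma$ fixes $y$ exactly when $y$ annihilates $(\sigma-1)X_n$. Thus
$\sigma$ fixes $S^{\perp_n}$ pointwise exactly when $(\sigma-1)X_n$ lies
in the annihilator of $S^{\perp_n}$, which is $S$.
\end{proof}

\begin{lem}
\label{powers}
Suppose $\ell \ne p$ is a prime, $m$ is prime to $p$, and $L/F$ has
degree $m$ and is totally ramified above $v$. Then $X$ is semistable
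over $L$ if and only if $\rho_\ell(\sigma)^m$ is unipotent for all
$\sigma \in \I$. In that case $\rho_\ell(\J) = 1$, so $\rho_\ell(\I)$ is
commutative.
\end{lem}

\begin{proof}
Since $\I_L = \I(m)$ contains all $m$-th powers, the condition is
necessary by Theorem \ref{groth}a. Suppose it holds. The group
$\rho_\ell(\J)$ is pro-$p$ and $\Aut(T_\ell(X))$ has an open pro-$\ell$
subgroup, so $\rho_\ell(\J)$ is finite, of order prime to $m$. Each of
its elements is therefore an $m$-th power, hence unipotent of finite
order, hence trivial. By Lemma \ref{inertia}, $\rho_\ell(\I_L)$ is now
topologically generated by the unipotent operator $\rho_\ell(\tau)^m$.
Unipotence is a closed condition, so Theorem \ref{groth}a applies.
\end{proof}

\section{Semistable reduction}
\label{mainsect}

\begin{thm}[Theorem 5.2 of \cite{degree}]
\label{oneway}
Suppose $n>1$ is prime to $p$, and $\I$ fixes $S$ and $S^{\perp_n}$
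pointwise for some subgroup $S \subseteq X_n$. If $L/F$ has degree
$R(n)$ and is totally ramified above $v$, then $X$ is semistable over
$L$.
\end{thm}

\begin{proof}
Let $\sigma \in \I$, and let $k>1$ be a divisor of $n$ which is a power
of a prime $\ell$. By Lemma \ref{pairing}, $(\sigma-1)^2$ kills
$X_k = T_\ell(X)/kT_\ell(X)$. By Theorem \ref{groth}b and Lemma
\ref{lattice}a, $\rho_\ell(\sigma)^{R(k)}$ is unipotent. Unless $n = 6$
or $12$, we can choose $k$ with $R(k) = R(n)$, and Lemma \ref{powers}
finishes the proof.

Suppose $n = 6$ or $12$. Taking $k=3$ shows that $X$ is semistable over
$F(\pi^{1/3})$, where $\pi$ is a uniformizer. So $\rho_2(\sigma)^3$ is
unipotent, by Lemma \ref{powers}. Taking $k=2$ shows that
$\rho_2(\sigma)^4$ is unipotent. Hence $\rho_2(\sigma)$ is unipotent,
and $X$ is semistable over $F$.
\end{proof}

\begin{thm}[Theorem 5.5 of \cite{degree}]
\label{bothways}
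Suppose $n \in \{2,3,4\}$, the prime $\ell$ dividing $n$ is different
from $p$, and $t \ge 0$ is an integer. Let $R = R(n)$, and suppose $L/F$
has degree $R^{t+1}$ and is totally ramified above $v$. Then the
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is semistable over $L$,
\item[(ii)] over some finite extension $K$ of $F$ unramified above $v$
there is a separable isogeny $\varphi : X \to Y$ such that, for some
subgroup $S \subseteq Y_n$, the action of $\I$ on $S$ and on
$S^{\perp_n}$ is via a cyclic quotient of order $R^t$.
\end{enumerate}
When they hold, $\varphi$ can be chosen with kernel killed by $n^{R-1}$,
that is, by $8$, $9$, $4$ for $n = 2$, $3$, $4$. If moreover $X$ has
potentially good reduction, $\varphi$ can be chosen with kernel killed
by $\ell$.
\end{thm}

\begin{proof}
Assume (ii), and let $\sigma \in \I$. Then $\sigma^{R^t}$ fixes $S$ and
$S^{\perp_n}$ pointwise, so $(\sigma^{R^t}-1)^2Y_n = 0$ by Lemma
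\ref{pairing} for $Y$ over $K$. By Theorem \ref{groth}b and Lemma
\ref{lattice}a, applied to $\sigma^{R^t}$ acting on $T_\ell(Y)$, the
element $\sigma^{R^{t+1}}$ acts unipotently on the $\I$-module
$V_\ell(Y) \cong V_\ell(X)$. Lemma \ref{powers} gives (i).

Assume (i). Let
$$T = T_\ell(X), \qquad g = \rho_\ell(\tau)^{R^t}, \qquad
\theta = \Delta(g)/n, \qquad T' = \sum_{i \ge 0}\theta^iT.$$
Since $\tau^{R^{t+1}} \in \I_L$, Theorem \ref{groth}a gives
$(g^R-1)^2 = 0$. So $T'$ is a lattice by Lemma \ref{lattice}b, and it is
$\I$-stable since $\rho_\ell(\I)$ is commutative (Lemma \ref{powers}).
Let $\varphi : X \to Y$ and $K$ be obtained from $T'$ by Lemma
\ref{isogeny}. Identify $Y_n$ with $T'/nT'$, and let
$$S = (g-1)Y_n.$$
Then $(g-1)S = 0$ by Lemma \ref{lattice}b, and $\J$ acts trivially on
$Y_n$ by Lemma \ref{powers}. By Lemma \ref{pairing}, $\tau^{R^t}$ and
$\J$ fix $S$ and $S^{\perp_n}$ pointwise. They topologically generate
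$\I(R^t)$, so (ii) holds.

The kernel $T'/T$ of $\varphi$ is killed by $n^{R-1}$, by Lemma
\ref{lattice}b. If $X$ has potentially good reduction, then the
unipotent operator $g^R$ has finite order by Theorem \ref{groth}c. So
$g^R = 1$, and $\ell$ kills $T'/T$ by Lemma \ref{lattice}c.
\end{proof}

For $t=0$, condition (ii) asks that $\I$ fix $S$ and $S^{\perp_n}$
pointwise. This is the criterion for quartic, cubic, and quadratic
extensions (Corollary 5.6 of \cite{degree}).

\section{Applications and refinements}
\label{appsect}

Part (a) of the next result is Theorem 6.1 of \cite{degree}, with its
cases combined into one formula. The proof uses the isotropy of cyclic
subspaces for a self-adjoint operator on a symplectic space, which is
familiar from the theory of skew-Hamiltonian matrices (see \cite{MW}).
The argument for (b) appears in Example 7.4 of \cite{degree}.

\begin{thm}
\label{refine}
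Suppose condition {\rm (i)} of Theorem \ref{bothways} holds,
$d = \dim X \ge 1$, and $\varphi$ is the isogeny constructed in the
proof. Then:
\begin{enumerate}
\item[(a)] $\ker\varphi$ is killed by $n^{\min(d,R)-1}$; in particular,
$Y = X$ if $d=1$,
\item[(b)] $\ker\varphi$ lies in the kernel of every isogeny satisfying
{\rm (ii)},
\item[(c)] if $v$ is henselian, then one can take $K = F$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) A polarization of $X$ gives a nondegenerate $\I$-invariant
alternating form on $V_\ell(X)$. The adjoint of $g$ is $g^{-1}$, so
$\theta$ is self-adjoint. For $y \in T$ we therefore have
$$\langle \theta^iy,\theta^jy\rangle =
\langle \theta^jy,\theta^iy\rangle =
-\langle \theta^iy,\theta^jy\rangle.$$
So $\Q_\ell[\theta]y$ is isotropic, and the minimal polynomial of
$\theta$ on it has degree at most $d$. This polynomial is a monic
divisor of $P_n$, so it has integer coefficients and degree at most $R$.
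Hence $T' = \sum_{i<\min(d,R)}\theta^iT$, which gives (a).

(b) Suppose $X \to Z$ satisfies (ii). The inverse image of $T_\ell(Z)$
in $V_\ell(X)$ contains $T$, and is $\theta$-stable by Lemma
\ref{pairing}. So it contains $T'$.

(c) By Lemma \ref{pairing}, $(\sigma-1)^2T' \subseteq nT'$ for all
$\sigma \in \I(R^t)$. Any $\I$-stable lattice with this property is
$\theta$-stable, so $T'$ is the smallest such lattice containing $T$.
The decomposition group of $\bar v$ preserves $T$ and normalizes $\I$
and $\I(R^t)$, so it preserves $T'$. If $v$ is henselian, this group is
all of $\Gal(F^s/F)$.
\end{proof}

\section{An example}
\label{exsect}

Silverberg and Zarhin showed in \S7 of \cite{degree} that their bounds
are sharp. For their examples requiring $8$, $9$, and $4$, the operator
$\theta$ gives the whole kernel.

\begin{ex}
Let $n \in \{2,3,4\}$, $R = R(n)$, and $t=0$. Example 7.4 of
\cite{degree} provides, over a suitable field, an abelian variety
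satisfying (i) of Theorem \ref{bothways} for which
$T \cong \Z_\ell[x]/(x^R-1)^2$, with $\tau$ acting as $x$. The elements
$\Delta(x)^i$, $x\Delta(x)^i$ for $0 \le i < R$ form a basis of $T$,
since they are obtained by a unitriangular substitution from the basis
$1, x, x^{-1}, x^2, \ldots, x^{1-R}, x^R$. The $\Z_\ell$-span of
$\theta^i$, $x\theta^i$ for $0 \le i < R$ therefore lies between $T$ and
$T'$. It is $\theta$-stable because $P_n(\theta)=0$, so it equals $T'$.
Thus
$$\ker\varphi \cong \bigoplus_{i=1}^{R-1}(\Z/n^i\Z)^2.$$
By Theorem \ref{refine}b, every isogeny satisfying (ii) has a point of
order $n^{R-1}$ in its kernel.
\end{ex}

\end{document}
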